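# Branching bisimilarity on normed BPA: the classes form a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jančar proved that branching bisimilarity on a normed BPA system is decided by a canonical normal-form transducer of exponential size. We give a short proof of his full theorem. Following one shortest path to the empty word shows that the bisimilarity classes form a tree. The canonical transducer prints the address of a class in this tree. The proof needs no class-change norm, no relativised transition systems and no unique-decomposition theorem.

## 1. Previous results and what is new

Fu [F] proved that branching bisimilarity on normed BPA is decidable. Czerwiński and Jančar [CJ] placed the problem in NEXPTIME. He and Huang [HH] gave an EXPTIME algorithm, and Huang and Yin [HY] proved EXPTIME-hardness. Jančar [J] simplified the structural result of [CJ] and recast it as the transducer theorem stated in Section 2.

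The simplest proofs I know are those of [CJ] and [J]. Both take the following route.

1. Define Fu's class-change norm, which counts the steps of a path that change the bisimilarity class, and show that it is invariant under bisimilarity.
2. Relativise the equivalence and the norm to sets $R$ of redundant variables. In [J] this uses an auxiliary transition system for each $R$, with transfer proofs in both directions.
3. Show that relative prime decompositions exist, by induction on the relative norm [CJ] or by an exchange argument [J].
4. Show that they are unique, by a contradiction argument that compares relative norms along matching paths.

Relative bisimilarities, semantic norms and unique decomposition also underlie [HH].

**What is new is the proof.** We replace these four steps by a direct, one-paragraph proof that the suffix order on classes is a tree (Lemma 1). The normal form is then attached to a class, as its address in the tree, so there is no uniqueness statement to prove. The only numerical measure is the ordinary norm, minimised over a class, which is invariant by definition.

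The tree property can also be deduced from the earlier decomposition theorems. The saving comes from proving it first. Its proof is modelled on the classical argument that dominators in a flow graph form a tree [LM].

We keep two earlier ingredients and prove both. One is the observation (F3) below, which is also used in [CJ, J]. The other is Fu's lemma on redundant variables (Lemma 3). The only result we assume is the standard fact that branching bisimilarity is an equivalence relation and a branching bisimulation [GW, B].

Sections 3 and 4 contain the whole proof. Section 5 derives the consequences drawn in [J], namely rationality of the quotient monoid and membership in NEXPTIME. We do not reprove the EXPTIME bound of [HH], which is not part of the theorem.

## 2. Definitions and the theorem

### Processes

A *BPA system* $\mathcal G$ has a finite set $V$ of variables and finitely many rules $A\xrightarrow{a}\delta$, where $A\in V$ and $\delta\in V^*$. The action $a$ may be the silent action $\tau$. Each rule gives the steps $A\gamma\xrightarrow{a}\delta\gamma$ for all $\gamma\in V^*$.

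The *norm* $\|\alpha\|$ is the length of a shortest path from $\alpha$ to the empty word $\varepsilon$. We assume throughout that $\mathcal G$ is *normed*, meaning that all norms are finite. Clearly $\|\alpha\beta\|=\|\alpha\|+\|\beta\|$.

A symmetric relation $\mathcal B$ on $V^*$ is a *branching bisimulation* if, whenever $s\,\mathcal B\,t$, every step $s\xrightarrow{a}s'$ has an *answer* from $t$. An answer is either

- the empty path, allowed when $a=\tau$ and $s'\,\mathcal B\,t$, or
- a path $t=t_0\xrightarrow{\tau}\cdots\xrightarrow{\tau}t_k\xrightarrow{a}t'$, where $k\ge0$, $s\,\mathcal B\,t_i$ for all $i$, and $s'\,\mathcal B\,t'$.

*Branching bisimilarity* $\sim$ is the largest such relation. We write $[\gamma]$ for the class of $\gamma$ and put $o=[\varepsilon]$. Three facts follow at once from the definition.

**(F1)** *If $\gamma\sim\delta$, then $\alpha\gamma\sim\alpha\delta$.* Adding all such pairs to $\sim$ gives a bisimulation, because a step of a nonempty $\alpha$ can be copied. So words act on classes by $\alpha[\gamma]=[\alpha\gamma]$.

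**(F2)** *If $s\sim\varepsilon$ and $s\xrightarrow{a}s'$, then $a=\tau$ and $s'\sim\varepsilon$.* The only answer from $\varepsilon$ is the empty one.

**(F3)** *Let $s\sim\beta\gamma$, where $s\not\sim\gamma$ or $\gamma=\varepsilon$. Then every answer from $\beta\gamma$ to a step of $s$ is a path from $\beta$ with $\gamma$ appended.* This is trivial if $\gamma=\varepsilon$. Otherwise, every step of the answer starts at a word equivalent to $s$. So none starts at $\gamma$, and the suffix $\gamma$ is never touched.

### Transducers

The following definitions are those of [J], in lighter notation.

A *transducer* $T$ has a finite state set $Q$ and an initial state $q_0$, and reads and writes from right to left. On reading $A\in V$ in state $q$, it outputs a word $T_q(A)\in V^*$ and enters a state $A\cdot q$. This extends to words by $\varepsilon\cdot q=q$, $T_q(\varepsilon)=\varepsilon$ and

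$$(\alpha\gamma)\cdot q=\alpha\cdot(\gamma\cdot q),\qquad T_q(\alpha\gamma)=T_{\gamma\cdot q}(\alpha)\,T_q(\gamma).\tag{1}$$

We write $T(\alpha)$ for $T_{q_0}(\alpha)$.

The transducer is *normal-form-computing* (*nfc*) if the following holds for all $q$ and $A$: when started in $q$ on the input $T_q(A)$, it copies each letter and ends in $A\cdot q$.

Call a step $\alpha\xrightarrow{\tau}\alpha'$ *$q$-inert* if $T_q(\alpha)=T_q(\alpha')$. The set $S_q(\alpha)$ of *long moves* of $\alpha$ consists of

- the pair $(\tau,T_q(\alpha))$, and
- all pairs $(a,T_q(\alpha'))$ such that $\alpha$ reaches $\alpha'$ by zero or more $q$-inert steps followed by one $a$-step.

An nfc-transducer is *consistent with* $\mathcal G$ if, for all $q\in Q$ and $A,C\in V$:

- **(C1)** $S_{q_0}(A)=S_{q_0}(\varepsilon)$ whenever $T_{q_0}(A)=\varepsilon$;
- **(C2)** $S_q(A)=S_q(T_q(A))$ whenever $T_q(A)\ne\varepsilon$;
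- **(C3)** $S_q(AC)=S_q(C)$ whenever $T_q(AC)=T_q(C)=C$.

### The canonical transducer

For a class $c$, let $R(c)=\{X\in V: Xc=c\}$ be its set of *redundant variables*. The *trace* of a word $\alpha=X_k\cdots X_1$ over $c$ is the sequence of classes

$$c,\quad X_1c,\quad X_2X_1c,\quad\dots,\quad\alpha c.$$

The word is *redundancy-free over $c$* if consecutive terms of its trace differ. Fix a linear order on $V$, and compare words of equal length lexicographically from the right.

The *canonical transducer* $T^{\mathcal G}$ has the sets $R(c)$ as its states and $R(o)$ as its initial state. On reading $A$ in state $R(c)$, it enters $R(Ac)$. Its output is the lexicographically least among the longest words $\alpha$ that are redundancy-free over $c$ and satisfy $\alpha c=Ac$.

> **Theorem** (Jančar [J, §4.3]). For every normed BPA system $\mathcal G$, the transducer $T^{\mathcal G}$ is well defined, and:
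>
> 1. it is an nfc-transducer consistent with $\mathcal G$;
> 2. $T^{\mathcal G}(\alpha)=T^{\mathcal G}(\beta)$ if and only if $\alpha\sim\beta$;
> 3. its size is at most exponential in the size of $\mathcal G$.

## 3. The tree of classes

For classes $c$ and $d$, write $d\le c$ if $c=\beta d$ for some word $\beta$. This is a preorder, and $o\le c$ for all $c$. Let $m(c)$ be the least norm of a word in $c$.

**Lemma 1.**

- (a) If $d\le c$ and $d\ne c$, then $m(d)<m(c)$.
- (b) If $d\le c$ and $d'\le c$, then $d\le d'$ or $d'\le d$.

*Proof.* Put $m=m(c)$. Take a path $s_0\to s_1\to\dots\to s_m=\varepsilon$ with $s_0\in c$, and let $c_j=[s_j]$. Consider any $d=[\gamma]\le c$.

If $j<m$, $d\le c_j$ and $d\ne c_j$, then $d\le c_{j+1}$. Indeed, $s_j\sim\beta\gamma$ for some $\beta$, and by (F3) the answer to $s_j\to s_{j+1}$ ends in a word $\beta'\gamma\sim s_{j+1}$. Moreover, $d\le c_m$ forces $d=c_m$: a word $\beta\gamma\sim\varepsilon$ can reach $\gamma$ by normedness, so $\gamma\sim\varepsilon$ by (F2). Starting from $d\le c_0$, we therefore find an index $i$ with

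$$d=c_i\qquad\text{and}\qquad d\le c_j\ \text{ for all } j\le i.$$

If $d\ne c$, then $i>0$ and $m(d)\le\|s_i\|\le m-i<m$. This proves (a). For (b), let $i'$ be the corresponding index for $d'$, and assume by symmetry that $i'\le i$. Then $d\le c_{i'}=d'$. ∎

By (a), $\le$ is a partial order. By (a) and (b), the classes below any given class form a finite chain. **So the classes form a tree with root $o$, in which $\le$ is the ancestor relation.**

The trace of a word $\alpha$ over $d$ is nondecreasing, so it stays on the branch from $d$ to $\alpha d$. This has two consequences.

First, if $\alpha d=d$, the trace is constant. Hence

$$\alpha d=d\iff\alpha\in R(d)^*.\tag{2}$$

Second, if $c=\alpha d$ is a child of $d$, the trace takes only the values $d$ and $c$. So $Xd=c$ for some single variable $X$. *Label* the edge from $d$ to $c$ with the least such $X$.

For $d\le c$, define the *address* $W(d,c)$ to be the word of labels on the branch from $d$ to $c$, written from right to left. By construction,

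$$W(d,c)\,d=c,\qquad W(d,e)=W(c,e)\,W(d,c)\quad\text{for } d\le c\le e.\tag{3}$$

**Lemma 2.** For $d\le c$, the address $W(d,c)$ is the lexicographically least among the longest words $\alpha$ that are redundancy-free over $d$ and satisfy $\alpha d=c$.

*Proof.* Let $d=e_0<\dots<e_k=c$ be the branch. The trace of such an $\alpha$ increases strictly along it, so $|\alpha|\le k$. A word $X_k\cdots X_1$ of length $k$ qualifies exactly when $X_ie_{i-1}=e_i$ for every $i$. These conditions constrain the letters independently, and the labels are their least solutions. ∎

The next lemma explains why finitely many states suffice to compute addresses. It is due to Fu [F], and we use the bisimulation from [CJ].

**Lemma 3.** If $R(c)\subseteq R(d)$ and $\alpha c=\beta c$, then $\alpha d=\beta d$.

*Proof.* Let $c=[\gamma]$ and $d=[\delta]$. We show that $\sim$, together with all pairs $(\alpha\delta,\beta\delta)$ such that $\alpha\gamma\sim\beta\gamma$, is a branching bisimulation. Consider such a pair.

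If $\alpha\gamma\sim\gamma$, then (2) gives $\alpha,\beta\in R(c)^*\subseteq R(d)^*$. So $\alpha\delta\sim\delta\sim\beta\delta$, and the pair is already in $\sim$.

Otherwise $\alpha\ne\varepsilon$, so every step of $\alpha\delta$ comes from a step $\alpha\xrightarrow{a}\alpha'$. By (F3), the answer from $\beta\gamma$ to $\alpha\gamma\xrightarrow{a}\alpha'\gamma$ is a path from $\beta$ with $\gamma$ appended. Appending $\delta$ instead gives the required answer. ∎

## 4. Proof of the theorem

Write $T=T^{\mathcal G}$.

**$T$ is well defined.** By Lemma 2, the prescribed output on $A$ in state $R(c)$ exists and equals $W(c,Ac)$. The output and the next state are both specified solely in terms of which equations $\alpha c=\beta c$ hold. By Lemma 3, this depends only on $R(c)$.

Induction on $|\alpha|$, using (1) and (3), now describes the behaviour of $T$ completely:

$$\boxed{\ \alpha\cdot R(c)=R(\alpha c),\qquad T_{R(c)}(\alpha)=W(c,\alpha c).\ }\tag{4}$$

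**Part 2.** By (3), the address $W(c,e)$ determines $e$ once $c$ is given. So (4) yields

$$T_{R(c)}(\alpha)=T_{R(c)}(\beta)\iff\alpha c=\beta c.\tag{5}$$

Take $c=o$.

**Part 3.** Let $n=|V|$. There are at most $2^n$ states. By Lemma 1(a), $m$ increases strictly along each edge, so

$$|W(c,Ac)|\le m(Ac)-m(c)\le\|A\|.$$

The second inequality follows by prefixing $A$ to a word of least norm in $c$.

Let $r$ bound the lengths of the right-hand sides of rules. The first rule on a shortest path from $A$ to $\varepsilon$ produces at most $r$ variables, each of smaller norm than $A$. Induction on the variables in order of norm gives $\|A\|\le(r+1)^n$. So $T$ has at most $n2^n$ transitions, each with an output of length at most $(r+1)^n$.

**Part 1, the nfc property.** Start $T$ in $R(c)$ on the input $W(c,Ac)$. By (4), the label $X$ of an edge from $e$ to $Xe$ is read in state $R(e)$ and produces the output $W(e,Xe)=X$. The run ends in $R(Ac)$, as required.

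**Part 1, consistency.** Let $q=R([\gamma])$, choosing $\gamma=\varepsilon$ in the case of (C1). Each of (C1)–(C3) asserts $S_q(\alpha)=S_q(\beta)$ for two words with $T_q(\alpha)=T_q(\beta)$. (For (C2), this equality of outputs is the nfc property.) So $\alpha\gamma\sim\beta\gamma$ by (5). In (C2) and (C3) the common output is nonempty, so (5) also gives $\alpha\gamma\not\sim\gamma$. By symmetry, it suffices to prove

$$\alpha\gamma\sim\beta\gamma\ \text{ and }\ (\alpha\gamma\not\sim\gamma\ \text{ or }\ \gamma=\varepsilon)\quad\Longrightarrow\quad S_q(\alpha)\subseteq S_q(\beta).$$

The pair $(\tau,T_q(\alpha))=(\tau,T_q(\beta))$ belongs to $S_q(\beta)$. Now let $\alpha$ reach $\alpha''$ by $q$-inert steps, and let $\alpha''\xrightarrow{a}\alpha'$. By (5), $\alpha''\gamma\sim\alpha\gamma\sim\beta\gamma$. By (F3), the answer from $\beta\gamma$ to $\alpha''\gamma\xrightarrow{a}\alpha'\gamma$ is a path from $\beta$ with $\gamma$ appended. Apply (5) to this path from $\beta$.

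- If it is empty, then $(a,T_q(\alpha'))=(\tau,T_q(\beta))$.
- Otherwise it consists of $q$-inert steps followed by an $a$-step to a word with output $T_q(\alpha')$.

In both cases $(a,T_q(\alpha'))\in S_q(\beta)$. This completes the proof of the theorem. ∎

## 5. Consequences

This section is not used in the proof of the theorem. It is included so that the other conclusions of [J] are also proved here.

### The quotient is a rational monoid

A quotient of $V^*$ by a congruence is *rational* in the sense of Sakarovitch [S] if some finite transducer maps every word to a representative of its class that depends only on the class.

**Corollary 4.** The relation $\sim$ is a congruence, and $V^*/{\sim}$ is a rational monoid.

*Proof.* By (F2) and normedness, a word $\xi\sim\varepsilon$ makes only silent steps, stays in $o$, and can reach $\varepsilon$. So the pairs $(\xi\gamma,\gamma)$ and $(\gamma,\xi\gamma)$, for $\xi\sim\varepsilon$ and $\gamma\in V^*$, form a branching bisimulation. Hence $R(o)\subseteq R([\gamma])$ for every $\gamma$.

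By Lemma 3, $\alpha\sim\beta$ implies $\alpha\gamma\sim\beta\gamma$. With (F1), this makes $\sim$ a congruence. Finally, $T^{\mathcal G}$ maps $\alpha$ to $W(o,[\alpha])$, which belongs to $[\alpha]$ by (3). ∎

### The transducer is a certificate

The next proposition is from [J, §4.2]. The proof is a condensed form of Jančar's, and no novelty is claimed for it.

**Proposition 5.** Consistency of an nfc-transducer $T$ with $\mathcal G$ can be checked in time polynomial in their sizes. If $T$ is consistent, then $T(\alpha)=T(\beta)$ implies $\alpha\sim\beta$.

*Proof.* By (1), the nfc property extends to words: started in $q$ on $T_q(\alpha)$, the transducer copies each letter and ends in $\alpha\cdot q$.

Put $p=\gamma\cdot q$. By (1), a step $\alpha\to\alpha'$ is $p$-inert exactly when $\alpha\gamma\to\alpha'\gamma$ is $q$-inert. Let $E_p$ be the set of variables that reach $\varepsilon$ by $p$-inert steps. Each $A\in E_p$ has $T_p(A)=\varepsilon$, and hence $A\cdot p=p$. So the words that reach $\varepsilon$ by $p$-inert steps are exactly those in $E_p^*$. Splitting a path from $\alpha\gamma$ at the point where it first reaches $\gamma$, if it does, gives

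$$S_q(\alpha\gamma)=S_p(\alpha)\,T_q(\gamma)\ \cup\ \begin{cases}S_q(\gamma)&\text{if }\alpha\in E_p^*,\\ \emptyset&\text{otherwise.}\end{cases}\tag{6}$$

Here $Sw$ denotes $\{(a,uw):(a,u)\in S\}$. The second term is empty whenever $T_p(\alpha)\ne\varepsilon$.

*Checking consistency.* The set $E_q$ is the least set that contains $A$ whenever $T_q(A)=\varepsilon$ and there is a rule $A\xrightarrow{\tau}\delta$ with $\delta\in E_q^*$. So it is computable in polynomial time. By induction on path length, the sets $S_q(A)$ are the least solution of

$$S_q(A)=\{(\tau,T_q(A))\}\cup\{(a,T_q(\delta)):A\xrightarrow{a}\delta\}\cup\bigcup_{A\xrightarrow{\tau}\delta\ \ q\text{-inert}}S_q(\delta),$$

where $S_q(\delta)$ is expanded using (6) and $S_q(\varepsilon)=\{(\tau,\varepsilon)\}$.

A long move of $A$ with last step $X\eta\xrightarrow{a}\delta\eta$ has the output $T_{\eta\cdot q}(\delta)\,T_q(\eta)$. Here $T_q(\eta)$ is a suffix of $T_q(X\eta)=T_q(A)$. So the long move is determined by a rule, a state and a suffix of $T_q(A)$. There are polynomially many such moves, each of polynomial length. Iteration therefore finds the least solution in polynomial time, and (6) then evaluates both sides of (C1)–(C3).

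*Soundness.* Suppose $T$ is consistent, and write $S=S_{q_0}$. We show $S(\alpha)=S(T(\alpha))$ by induction on $|\alpha|$. The case $\alpha=\varepsilon$ is trivial.

Let $\alpha=A\gamma$, $w=T(\gamma)$ and $p=\gamma\cdot q_0=w\cdot q_0$. The induction hypothesis and (6) give $S(A\gamma)=S(Aw)$. It remains to show $S(Aw)=S(T_p(A)w)$.

- If $T_p(A)\ne\varepsilon$, use (C2) and (6).
- If $T_p(A)=\varepsilon$ and $w=\varepsilon$, use (C1).
- If $T_p(A)=\varepsilon$ and $w=Cw'$, use (C3) in the state $w'\cdot q_0$, and (6) with the suffix $w'$.

So $T(\alpha)=T(\beta)$ implies $S(\alpha)=S(\beta)$. Every step $\alpha\xrightarrow{a}\alpha'$ then has $(a,T(\alpha'))\in S(\beta)$, which supplies an answer from $\beta$ for the relation "equal output". That relation is therefore a branching bisimulation. ∎

**Corollary 6** ([CJ, J]). Branching bisimilarity on normed BPA is in NEXPTIME.

*Proof.* Given $\mathcal G$, $\alpha$ and $\beta$, guess a transducer $T$ within the size bound of Part 3. Accept if $T$ is nfc, $T$ is consistent with $\mathcal G$, and $T(\alpha)=T(\beta)$. By Proposition 5, this takes exponential time and accepts only if $\alpha\sim\beta$. By the theorem, the guess $T^{\mathcal G}$ succeeds whenever $\alpha\sim\beta$. ∎
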